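\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fw}{\mathfrak w}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title[Einstein metrics with finite isotropy]{Einstein metrics on compact Lie groups\\ with finite isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Einstein metrics, left-invariant metrics, isometry groups, Ricci flow}
\subjclass[2020]{Primary 53C25; Secondary 53C30, 53E20}

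\begin{document}

\begin{abstract}
The known left-invariant Einstein metrics on compact simple Lie groups, whether naturally reductive or not, are also right-invariant under a subgroup of positive dimension. We show that the Einstein equation does not force such a symmetry. The groups $SO(n)$ and $SU(n)$ for all large $n$, and $Sp(n)$ for infinitely many $n$, carry left-invariant Einstein metrics whose full isometry group acts with finite isotropy.
\end{abstract}

\maketitle

\section{Introduction}

An Einstein metric is a Riemannian metric $g$ with $\Ric(g)=\lambda g$ for a constant $\lambda$. On a compact homogeneous space the invariant Einstein metrics of volume one are the critical points of the scalar curvature, and the general existence theorems of \cite{WZ}, \cite{BWZ} and \cite{Bo} rest on this fact.

On compact simple Lie groups, the first left-invariant examples other than the bi-invariant metric were found by Jensen \cite{Je} and by D'Atri and Ziller \cite{DZ}. They are all naturally reductive. Examples which are not were obtained by Mori \cite{Mo} and by Arvanitoyeorgos, Mori and Sakane \cite{AMS}, and later on further groups and in greater numbers (\cite{CL}, \cite{ASS}, \cite{CS}, \cite{CCD}). Nikonorov \cite{Ni} showed that even the geodesic orbit property can fail.

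Each of these constructions starts from a subgroup $H\subset G$ of positive dimension and produces metrics invariant under $G\times H$. It is natural to ask whether some continuous symmetry beyond the left translations is always present. We say that a left-invariant metric has \emph{finite isotropy} if only finitely many of its isometries fix the identity element. Such metrics are generic, and they are the main obstacle to classification. On $S^3\times S^3$, for instance, the case of continuous isotropy was treated in \cite{NR} and most finite isotropy groups in \cite{BCHL}, but the classification was completed only recently \cite{GQ}. As far as we know, no Riemannian Einstein metric with finite isotropy has been found on any compact simple Lie group. In this paper we show that such metrics exist.

We use the formula for the Ricci tensor given in \cite{AMS}. There the Lie algebra is split into mutually non-equivalent modules by the isotropy group of a K\"ahler C-space. Our splitting comes from the real flag manifold $SO(n)/H$, for which $H$ is finite. We consider a family of metrics which comes from the orbits of the isotropy representation of $SU(n)/SO(n)$. After imposing a cyclic symmetry and a monotonicity condition, we obtain a cone of metrics which the Ricci flow preserves. Every Einstein metric in this cone is either bi-invariant or has finite isotropy.

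The number of unknowns grows with $n$, so we do not reduce the Einstein equation to one polynomial. We show instead that the cone contains metrics far from the bi-invariant one with almost the same normalized scalar curvature, and that the scalar curvature must drop on the way between them. This gives two solutions on $SO(n)$. By placing many small copies of such metrics inside $SU(n)$ and $Sp(n)$ we reach the other classical series. Our result is as follows.

\begin{theorem}\label{main}
For every sufficiently large $n$, the groups $SO(n)$ and $SU(n)$ admit left-invariant Einstein metrics with finite isotropy, and $SO(n)$ admits at least two which are not homothetic. The group $Sp(n)$ admits such a metric for infinitely many $n$.
\end{theorem}

The only Killing fields of these metrics are the right-invariant ones. In particular they are neither naturally reductive nor geodesic orbit, since otherwise all geodesics through the identity would be one-parameter subgroups and the metric would be bi-invariant.

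We do not give an explicit lower bound for $n$. The question remains open for groups of small rank, for the exceptional groups, and for the remaining groups $Sp(n)$.

\section{The Ricci tensor of a metric invariant under a finite group}

Let $G$ be a compact connected simple Lie group with Lie algebra $\fg$. Isotropy groups can be determined from the following result.

\begin{theorem}[Ochiai--Takahashi \cite{OT}]\label{OT}
The identity component of the isometry group of a left-invariant metric on $G$ is contained in the group generated by the left and right translations.
\end{theorem}

The isometry group is a compact Lie group. Hence a left-invariant metric $g$ has finite isotropy if and only if
\[
\mathfrak i(g)=\{Z\in\fg \mid \ad Z \text{ is skew-symmetric for } g\}
\]
is zero.

Let $Q$ be an $\Ad(G)$-invariant inner product on $\fg$, and write the Killing form as $-c_GQ$. Let $\Gamma$ be a finite group of automorphisms of $\fg$ for which $\fg=\bigoplus_\alpha\fw_\alpha$ is a sum of mutually non-equivalent irreducible modules, and put $d_\alpha=\dim\fw_\alpha$. Every $\Gamma$-invariant metric has the form $g=\sum x_\alpha Q|_{\fw_\alpha}$, and its Ricci tensor has the form
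\[
2\Ric(g)=\sum_\alpha R_\alpha\, Q|_{\fw_\alpha}.
\]
Let $[\alpha\beta\gamma]$ be the sum of $Q([e,e'],e'')^2$ over $Q$-orthonormal bases of $\fw_\alpha$, $\fw_\beta$, $\fw_\gamma$. It is symmetric in the three indices, and $\sum_{\beta,\gamma}[\alpha\beta\gamma]=c_Gd_\alpha$. We put
\[
T(x;y,z)=\frac{x^2-(y-z)^2}{yz}.
\]

\begin{lemma}\label{ricci}
The numbers $R_\alpha$ and the scalar curvature $S$ of $g$ satisfy
\begin{equation}\label{R}
R_\alpha=\frac1{2d_\alpha}\sum_{\beta,\gamma}[\alpha\beta\gamma]\,T(x_\alpha;x_\beta,x_\gamma),
\qquad
x_\alpha\frac{\partial S}{\partial x_\alpha}=-\frac{d_\alpha R_\alpha}{2x_\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
By the formula in \cite[Section 2]{AMS}, whose proof uses only that the Ricci operator is scalar on each summand, we have
\[
\frac{R_\alpha}{2x_\alpha}=\frac{c_G}{2x_\alpha}+\frac1{4d_\alpha}\sum_{\beta,\gamma}[\alpha\beta\gamma]\,
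\frac{x_\alpha^2-x_\beta^2-x_\gamma^2}{x_\alpha x_\beta x_\gamma}.
\]
Substituting $c_G=\sum_{\beta,\gamma}[\alpha\beta\gamma]/d_\alpha$ gives the first identity. The trace is
\[
S=\sum_\alpha\frac{c_Gd_\alpha}{2x_\alpha}-\frac14\sum_{\alpha,\beta,\gamma}[\alpha\beta\gamma]\frac{x_\alpha}{x_\beta x_\gamma},
\]
and differentiation gives the second.
\end{proof}

Now let $G=SO(n)$ with $n\ge5$, and $Q(X,Y)=-\frac12\tr XY$. The matrices $e_{ij}=E_{ij}-E_{ji}$ $(i<j)$ form an orthonormal basis. The group $H$ of diagonal matrices in $SO(n)$ acts on the lines $\R e_{ij}$ by distinct characters. So an $\Ad(H)$-invariant metric is given by the positive numbers $x_{ij}=x_{ji}=g(e_{ij},e_{ij})$. The non-zero symbols belong to the triples $e_{ij},e_{jl},e_{il}$, and they equal $1$. Lemma \ref{ricci} gives the following.

\begin{proposition}
For an $\Ad(H)$-invariant metric on $SO(n)$ we have
\begin{equation}\label{Rso}
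R_{ij}=\sum_{l\ne i,j}T(x_{ij};x_{il},x_{jl}),\qquad
S=\frac12\sum_{i<j<l}F(x_{ij},x_{jl},x_{il}),
\end{equation}
where
\[
F(x,y,z)=\frac2x+\frac2y+\frac2z-\frac{x}{yz}-\frac{y}{zx}-\frac{z}{xy}.
\]
\end{proposition}

The function $F$ factors as
\begin{equation}\label{heron}
F(A^2,B^2,C^2)=\frac{(A+B+C)(A+B-C)(C+A-B)(C+B-A)}{(ABC)^2}.
\end{equation}
Thus $F\ge0$ when $A,B,C$ satisfy the triangle inequalities. By Heron's formula it is then the inverse square of the circumradius of the triangle with these sides, that is, the square of its Menger curvature.

\section{A cone of metrics associated to $SU(n)/SO(n)$}

The isotropy representation of $SU(n)/SO(n)$ is the action of $SO(n)$ on traceless symmetric matrices. The orbit of a diagonal matrix with entries $t_i$ induces on $SO(n)$ a quadratic form with $x_{ij}$ proportional to $(t_i-t_j)^2$. Sums of these forms have $x_{ij}=|p_i-p_j|^2$, where the $p_i$ are points of a Euclidean space.

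We take the indices in $\Z_n$ and consider \emph{circulant} metrics $x_{ij}=x_{i-j}$, where $x$ is an even function on $\Z_n$ with $x_0=0$. By \eqref{Rso} we have $R_{ij}=R_{i-j}$ for an even function $R$, and we put $R_0=0$. Let $h=\lfloor n/2\rfloor$, let $|a|\in\{0,\dots,h\}$ be the cyclic distance from $a\in\Z_n$ to $0$, and let
\[
\widehat x(k)=\sum_{a\in\Z_n}x_a\cos\frac{2\pi ka}{n}.
\]
We denote by $\cC$ the polyhedral cone of even functions $x$ with $x_0=0$ and
\begin{equation}\label{cone}
x_1\le x_2\le\dots\le x_h,\qquad \widehat x(k)\le0\quad\text{for all } k\in\Z_n\setminus\{0\}.
\end{equation}

The second condition is Schoenberg's condition \cite{Sch} for squared Euclidean distances. Explicitly, put $\mu_k=-\widehat x(k)/n$ and $\zeta=e^{2\pi\sqrt{-1}/n}$. Fourier inversion gives $x_a=\sum_{k\ne0}\mu_k(1-\cos(2\pi ka/n))$, so that
\begin{equation}\label{points}
x_{i-j}=|p_i-p_j|^2,\qquad p_j=\bigl(\sqrt{\mu_k/2}\;\zeta^{kj}\bigr)_{k\ne0}\in\C^{n-1}=\R^{2n-2}.
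\end{equation}
In particular every $x\in\cC$ is non-negative and satisfies
\begin{equation}\label{triangle}
\sqrt{x_{a+b}}\le\sqrt{x_a}+\sqrt{x_b}.
\end{equation}
Hence $x_1\le x_a\le n^2x_1$ for $a\neq0$, and every non-zero element of $\cC$ is a Riemannian metric. The set
\[
\cC_1=\Bigl\{x\in\cC \Bigm| \prod_{a\ne0}x_a=1\Bigr\}
\]
consists of the metrics in $\cC$ with the same volume as $Q$. It is compact and connected, and it contains $Q$.

We call a function on $\Z_n$ \emph{decreasing} if it is a non-increasing function of $|a|$. The next lemma is the usual reflection argument of symmetrization theory (cf.\ \cite{BT}).

\begin{lemma}\label{conv}
Let $f_1,f_2$ be decreasing and $1\le m<h$. Then the difference $D_m(f_1,f_2)=(f_1*f_2)(m)-(f_1*f_2)(m+1)$ equals
\begin{equation}\label{D}
\frac12\sum_{l\in\Z_n}\bigl(f_1(l-m)-f_1(l-m-1)\bigr)\bigl(f_2(l)-f_2(2m+1-l)\bigr),
\end{equation}
and every term of this sum is non-negative.
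\end{lemma}

\begin{proof}
The first factor changes sign under the reflection $l\mapsto 2m+1-l$, which gives \eqref{D}. The points $0$ and $m$ lie on the same side of the axis of this reflection. Both factors are non-negative if $l$ is on that side, and both are non-positive otherwise.
\end{proof}

\begin{proposition}\label{boundary}
Let $x\in\cC$ be non-zero.

{\rm(1)} If $\widehat x(k)=0$ for some $k\ne0$, then $\widehat R(k)>0$.

{\rm(2)} If $x_m=x_{m+1}$ for some $1\le m<h$, then $R_m\ge R_{m+1}$.
\end{proposition}

\begin{proof}
(1) Put $v_i=\cos(2\pi ki/n)$. Then $\sum v_i=0$, and by \eqref{points}
\[
-2\Bigl|\sum_iv_ip_i\Bigr|^2=\sum_{i,j}v_iv_jx_{i-j}=\widehat x(k)\,|v|^2=0 .
\]
Fix $l$ and put $q_i=p_i-p_l$, so that $\sum_{i\ne l}v_iq_i=0$. For $i,j\ne l$ we have
\[
T(x_{ij};x_{il},x_{jl})=4-4\langle q_i,q_j\rangle\Bigl(\frac1{|q_i|^2}+\frac1{|q_j|^2}\Bigr)+\frac{4\langle q_i,q_j\rangle^2}{|q_i|^2|q_j|^2},
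\]
and both sides vanish when $i=j$. Multiply by $v_iv_j$ and sum. The middle term drops out, and we get
\[
\sum_{i,j\ne l}v_iv_j\,T(x_{ij};x_{il},x_{jl})
=4v_l^2+4\Bigl|\sum_{i\ne l}v_i\frac{q_i\otimes q_i}{|q_i|^2}\Bigr|^2 .
\]
Summing over $l$ gives $\widehat R(k)|v|^2=\sum_{i,j}v_iv_jR_{i-j}\ge4|v|^2$.

(2) Put $X(a)=x_a$ for $a\ne0$, $X(0)=x_1$, and $U=1/X$. Then $U$ and $-X$ are decreasing. For $a\ne0$ we have
\[
\sum_{l\in\Z_n}T\bigl(x_a;X(l),X(a-l)\bigr)=2n+x_a^2\,(U*U)(a)-2(X*U)(a).
\]
The terms $l=0$ and $l=a$ both equal $2-x_1/x_a$, and the others add up to $R_a$. Since $x_m=x_{m+1}$, it follows that
\begin{equation}\label{diff}
R_m-R_{m+1}=x_m^2\,D_m(U,U)+2D_m(-X,U),
\end{equation}
which is non-negative by Lemma \ref{conv}.
\end{proof}

On circulant metrics the volume preserving Ricci flow is
\begin{equation}\label{flow}
\dot x=-R(x)+\Bigl(\frac1{n-1}\sum_{a\ne0}\frac{R_a}{x_a}\Bigr)x .
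\end{equation}
By Proposition \ref{boundary}, at each non-zero point of $\cC$ this vector field lies in the tangent cone of $\cC$. A smooth vector field with this property preserves a closed convex set (see \cite[Section 4]{Ha}). Since $\cC_1$ is compact, the flow maps $\cC_1$ into itself for all positive times. By \eqref{R} we have $\dot S=2|\Ric^0|^2$, where $\Ric^0$ is the traceless Ricci tensor. So $\dot S>0$ except at Einstein metrics, which are fixed.

\begin{proposition}\label{finite}
{\rm(1)} An Einstein metric in $\cC$ which is not a multiple of $Q$ lies in the interior of $\cC$.

{\rm(2)} Every metric in the interior of $\cC$ has finite isotropy.
\end{proposition}

\begin{proof}
(1) Here $R$ is a multiple of $x$, so Proposition \ref{boundary}(1) gives $\widehat x(k)<0$ for $k\ne0$. Let $J$ be the set of $k\in\{1,\dots,h-1\}$ with $x_k<x_{k+1}$. It is not empty, and we must show that it contains every index.

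If $m\in\{1,\dots,h-1\}$ is not in $J$, then $R_m=R_{m+1}$, so $D_m(U,U)=0$ by \eqref{diff}. The term $l=m-k$ of \eqref{D} then shows that
\begin{equation}\label{equal}
U(m-k)=U(m+k+1)\qquad\text{for all }k\in J .
\end{equation}

Suppose that $1\notin J$, and let $k=\min J$. By \eqref{equal} we have $U(k+2)=U(k-1)>U(k+1)$, so $|k+2|\le k$. This forces $n=2h$ and $k=h-1$. After scaling, $x_1=\dots=x_{h-1}=1$ and $x_h=t>1$. Now \eqref{Rso} gives $R_1=n-2t$ and $R_h=(n-2)t^2$. The Einstein equation $R_h=tR_1$ implies $t=1$, a contradiction.

Thus $1\in J$. Suppose that $m\le h-1$ is the least index not in $J$. Then $|m+2|\ge m$, so $U(m-1)>U(m)\ge U(m+2)$. This contradicts \eqref{equal} with $k=1$.

(2) The space $\mathfrak i(g)$ is $\Ad(H)$-invariant, so it is spanned by some of the $e_{ij}$. If $e_{ij}\in\mathfrak i(g)$, then $x_{il}=x_{jl}$ for all $l\ne i,j$. Since $n\ge5$, we can choose $l$ with $|l-i|=1$ and $|l-j|\ge2$. Then $x_{il}=x_1<x_2\le x_{jl}$. Hence $\mathfrak i(g)=0$.
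\end{proof}

\section{Einstein metrics on the groups $SO(n)$}

By Proposition \ref{finite} it suffices to find Einstein metrics in $\cC_1$ other than $Q$. We normalize the scalar curvature as
\[
\sigma(x)=\frac{4S}{n^3}=\frac1{3n^2}\sum_{\substack{a+b+c=0\\ a,b,c\ne0}}F(x_a,x_b,x_c),
\]
where the sum runs over ordered triples in $\Z_n$. For $x\in\cC_1$ all its terms are non-negative, by \eqref{heron} and \eqref{triangle}. Note that $\sigma(Q)=(n-1)(n-2)/n^2$ tends to $1$.

Let $\varphi(t)=t-1-\log t$. We measure the distance of $x\in\cC_1$ from $Q$ by
\[
\delta(x)=\frac1n\sum_{a\ne0}(x_a-1)=\frac1n\sum_{a\ne0}\varphi(x_a)\ \ge0 .
\]
We need an upper bound for $\sigma$ near $Q$ which is uniform in $n$. The difficulty is that $x_1$ can be of order $n^{-2}$ even when $\delta$ is small. The next lemma deals with this. The idea of bounding a sum of Menger curvatures by a telescoping sum of triangle excesses comes from the study of rectifiable curves in metric spaces (cf.\ \cite{Sc}).

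\begin{lemma}\label{small}
For $x\in\cC_1$ and $1\le L\le h$ we have
\[
\sum_{\substack{a,b\ge1\\a+b\le L}}F(x_a,x_b,x_{a+b})\le\frac{192\,L^2}{x_L}.
\]
\end{lemma}

\begin{proof}
Let $A,B,C$ be the square roots of $x_a,x_b,x_{a+b}$. Then $A,B\le C\le A+B$. Therefore $A+B+C\le3C$, $C+A-B\le2A$ and $C+B-A\le2B$. With $t_a=x_a^{-1/2}$, formula \eqref{heron} gives
\[
F(x_a,x_b,x_{a+b})\le12\,\frac{A+B-C}{ABC}=12\,(t_at_{a+b}+t_bt_{a+b}-t_at_b).
\]
The first two products add up to $2\sum_{a<c\le L}t_at_c\le\sum_{a,b\le L}t_at_b$. Hence the sum in the lemma is at most
\[
12\sum_{a,b\le L<a+b}t_at_b .
\]
By \eqref{triangle} and monotonicity, $\sqrt{x_L}\le(L/a+1)\sqrt{x_a}$, so $t_a\le2Lt_L/a$ for $a\le L$. Finally $\sum_{a,b\le L<a+b}1/(ab)\le4$. Indeed, if $b\ge a$ then $b>L/2$, and for each $a$ there are at most $a$ values of $b$.
\end{proof}

\begin{proposition}\label{barrier}
There is a constant $C_0$, independent of $n$, such that every $x\in\cC_1$ with $\delta=\delta(x)\le1/10$ satisfies
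\[
\sigma(x)\le1-\delta+C_0\bigl(\delta^{3/2}+n^{-1}\bigr).
\]
\end{proposition}

\begin{proof}
All implied constants below are absolute. Call $a\ne0$ \emph{short} if $x_a<1/4$. The short elements are those with $0<|a|\le M$, for some $M<h$. Since $\varphi>1/2$ on $(0,1/4)$, we have $M\le n\delta\le n/10$.

In this proof only, we put $x_0=1$. Let $u_a=\min(1/x_a,4)$ and
\[
\widetilde F_{abc}=2(u_a+u_b+u_c)-x_au_bu_c-x_bu_cu_a-x_cu_au_b .
\]
Note that $\widetilde F_{abc}\ge-16(x_a+x_b+x_c)$. We divide the $n^2$ triples with $a+b+c=0$ into three classes.

1) \emph{No entry is zero and at most one is short.} We claim that $F(x_a,x_b,x_c)\le\widetilde F_{abc}$. We may assume that $b$ and $c$ are not short. Then
\[
F(x_a,x_b,x_c)-\widetilde F_{abc}=\Bigl(\frac1{x_a}-u_a\Bigr)\Bigl(2-\frac{x_b}{x_c}-\frac{x_c}{x_b}\Bigr)\le0 .
\]

2) \emph{No entry is zero and at least two are short.} In this case $M\ge1$. Up to a cyclic permutation and a common sign, the triple is $(a,b,-a-b)$ with $a,b\ge1$ and $a+b\le2M$. Since $x_{2M}\ge1/4$ and $F\ge0$, Lemma \ref{small} shows that the sum of $F$ over this class is $O(M^2)$. The class has at most $12M^2$ elements. For each of them $x_a+x_b+x_c\le3/2$ by \eqref{triangle}, so $\widetilde F_{abc}\ge-24$.

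3) \emph{Some entry is zero.} The sum of $\widetilde F$ over this class is at least $-48\sum_b(1+2x_b)=-48n(3+2\delta)$.

Combining the three cases we obtain
\begin{equation}\label{trunc}
\sigma(x)\le\frac1{3n^2}\sum_{a+b+c=0}\widetilde F_{abc}+O(\delta^2+n^{-1}).
\end{equation}
Write $x=1+\xi$ and $u=1+v$, and let $\langle\,\cdot\,\rangle$ be the mean over $\Z_n$, so that $\langle\xi\rangle=\delta$. Any two of $a,b,c$ range independently over $\Z_n$. Hence the main term of \eqref{trunc} equals
\[
1-\delta-\langle v\rangle^2-2\delta\langle v\rangle-\frac1{n^2}\sum_{a+b+c=0}\xi_av_bv_c .
\]
By the Cauchy--Schwarz inequality this is at most $1-\delta+\delta^2+\langle|\xi|\rangle\langle v^2\rangle$.

The function $(\min(1/t,4)-1)^2$ is bounded and vanishes to second order at $t=1$, so it is at most a constant times $\varphi(t)$. Thus $\langle v^2\rangle=O(\delta)$. Also $(1-t)^2\le2\varphi(t)$ for $t\le1$, which gives
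\[
\langle|\xi|\rangle=\delta+2\langle\max(-\xi,0)\rangle\le\delta+2\sqrt{2\delta}.
\]
The proposition follows.
\end{proof}

Next we exhibit metrics far from $Q$ for which $\sigma$ is again close to $1$. For $0<\varepsilon<1$ put
\[
f_\varepsilon(\theta)=\bigl|2\sin(\theta/2)\bigr|^{2-2\varepsilon},\qquad
x^{\varepsilon}_a=n^{-\frac{2-2\varepsilon}{n-1}}\,f_\varepsilon\Bigl(\frac{2\pi a}n\Bigr).
\]

\begin{proposition}\label{test}
The metric $x^\varepsilon$ belongs to $\cC_1$, and
\[
\lim_{\varepsilon\to0}\,\lim_{n\to\infty}\delta(x^\varepsilon)=1,\qquad
\liminf_{\varepsilon\to0}\,\liminf_{n\to\infty}\sigma(x^\varepsilon)\ge1 .
\]
\end{proposition}

\begin{proof}
The first condition in \eqref{cone} is clear. The binomial series gives $(1-\cos\theta)^{1-\varepsilon}=1-\sum_{j\ge1}c_j\cos^j\theta$ with $c_j\ge0$ and $\sum c_j=1$. Each $\cos^j\theta$ has non-negative Fourier coefficients, so the second condition holds. Since $\prod_{a\ne0}|1-\zeta^a|=n$, we have $x^\varepsilon\in\cC_1$.

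The factor $n^{-(2-2\varepsilon)/(n-1)}$ tends to $1$. So $1+\delta(x^\varepsilon)$ tends to the mean value of $f_\varepsilon$, which tends to $2$ as $\varepsilon\to0$. Since $F\ge0$, Fatou's lemma gives
\[
\liminf_{n\to\infty}\sigma(x^\varepsilon)\ge\frac1{12\pi^2}\iint_{(\R/2\pi\Z)^2}F_\varepsilon(s,t)\,ds\,dt,
\]
where $F_\varepsilon(s,t)=F(f_\varepsilon(s),f_\varepsilon(t),f_\varepsilon(s+t))\geq 0$. Fix $0<\rho<1$, and let $P$ be the hexagon $|s|,|t|,|s+t|<\rho$, which has area $3\rho^2$.

As $\varepsilon\to0$, the square roots of the three arguments of $F$ tend to the sides of a triangle inscribed in the unit circle. So $F_\varepsilon\to1$ almost everywhere, and the lower limit of the integral outside $P$ is at least $4\pi^2-3\rho^2$.

By symmetry, the integral over $P$ is six times the integral over the triangle $s,t>0$, $s+t<\rho$. There we substitute
\[
s=\tau c,\quad t=(1-\tau)c,\quad c=\rho e^{-w/\varepsilon},\qquad
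ds\,dt=\frac{c^2}{\varepsilon}\,d\tau\,dw .
\]
Fix $0<\tau<1$ and $w>0$, and let $\varepsilon\to0$. The square roots $A,B,C$ of the arguments of $F$ satisfy
\[
(A,B,C)=c^{1-\varepsilon}\Bigl(\bigl(\tau^{1-\varepsilon},(1-\tau)^{1-\varepsilon},1\bigr)+O(c^2)\Bigr).
\]
Since $c^2=o(\varepsilon)$, we have $A+B-C=\varepsilon c^{1-\varepsilon}(\eta(\tau)+o(1))$, where
\[
\eta(\tau)=-\tau\log\tau-(1-\tau)\log(1-\tau).
\]
Moreover $c^{2\varepsilon}\to e^{-2w}$. Hence \eqref{heron} gives
\[
\frac{c^2}{\varepsilon}F_\varepsilon\longrightarrow\frac{8\,e^{-2w}\,\eta(\tau)}{\tau(1-\tau)} .
\]
Since $\int_0^1\frac{-\log\tau}{1-\tau}\,d\tau=\pi^2/6$, the integral of this limit is $4\pi^2/3$. By Fatou's lemma, the lower limit of the integral over $P$ is at least $8\pi^2$.

The two contributions add up to $12\pi^2-3\rho^2$, and $\rho$ is arbitrary.
\end{proof}

We can now solve the Einstein equation. Fix $0<\delta_0\le1/10$ with $C_0\sqrt{\delta_0}\le1/4$. By Propositions \ref{barrier} and \ref{test} there are $\varepsilon>0$ and $n_1\geq 5$ such that, for all $n\ge n_1$,
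\begin{gather}
\sigma(x)\le1-\delta_0/2\quad\text{for all $x\in\cC_1$ with }\delta(x)=\delta_0,\label{wall}\\
\delta(x^\varepsilon)>\delta_0,\qquad\sigma(x^\varepsilon)>1-\delta_0/4,\qquad\sigma(Q)>1-\delta_0/4.\label{ends}
\end{gather}

Let $E_n$ be the set of points at which $\sigma$ attains its maximum on the compact set $\{x\in\cC_1\mid\delta(x)\ge\delta_0\}$. By \eqref{wall} and \eqref{ends}, every $x\in E_n$ has $\sigma(x)>1-\delta_0/4$ and $\delta(x)>\delta_0$. The flow line of \eqref{flow} starting at $x$ therefore stays in this compact set for a short time. So $\dot S=0$ at $x$, and $x$ is an Einstein metric different from $Q$.

We claim that the compact set $W=\{x\in\cC_1\mid\sigma(x)\le1-\delta_0/4\}$ also contains an Einstein metric. Otherwise $\dot S$ has a positive lower bound on $W$, and after some finite time the flow maps all of $\cC_1$ into $\cC_1\setminus W$. The image is connected and contains $Q$ and $E_n$, so it contains a point with $\delta=\delta_0$. By \eqref{wall} this point lies in $W$, a contradiction.

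This second Einstein metric has the same volume as $Q$ and the metrics in $E_n$, but smaller scalar curvature. So it is not homothetic to any of them. With Proposition \ref{finite} we arrive at the following.

\begin{proposition}\label{so}
For $n\ge n_1$ the group $SO(n)$ admits at least two non-homothetic left-invariant Einstein metrics with finite isotropy.
\end{proposition}

We record one more consequence for later use. The compact set $E_n$ lies in the interior of $\cC$. So, in the manifold of circulant metrics with $\prod_{a\ne0}x_a=1$, it has a compact neighbourhood $K_n$ inside the interior of $\cC$ on which $\delta>\delta_0$ and $S>0$. Then
\begin{equation}\label{K}
\max_{\partial K_n}S<\max_{K_n}S .
\end{equation}

\section{Einstein metrics on the groups $SU(n)$ and $Sp(n)$}

Fix an integer $N\ge n_1$ with $N\equiv3\pmod 8$. In each of the two cases we construct a $Q$-orthogonal decomposition
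\[
\fg=\fk\oplus\fp\oplus\fm .
\]
Here $\fl=\fk\oplus\fp$ is a subalgebra of block diagonal matrices with blocks of bounded size, and $\fk$ is a sum of copies of $\so(N)$ or $\so(N+1)$. We scale $Q$ so that it restricts on each copy to the inner product used above. Then $c_G/n$ tends to a positive constant.

\medskip
1) The case $G=SU(n)$.

For large $n$ we can write $n=pN+q(N+1)$ with $1/2\le q/p\le2$. We divide the coordinates into $p$ blocks of size $N$ (type 1) and $q$ blocks of size $N+1$ (type 2). Let $\fk$ and $\fp$ consist of the real and of the purely imaginary block diagonal matrices in $\fg$. Let $\Gamma$ be generated by complex conjugation, the sign changes of coordinates, the dihedral permutations within each block, and the permutations of blocks of the same type.

Here $Q=-\frac12\tr$ and $c_G=4n$. Sign changes and complex conjugation act by distinct characters on the unit vectors
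\[
e^+_{ij}=E_{ij}-E_{ji},\qquad e^-_{ij}=\sqrt{-1}\,(E_{ij}+E_{ji})\qquad(i<j),
\]
and none of these characters occurs in the diagonal matrices. So the $\Gamma$-orbits of these vectors span mutually non-equivalent irreducible modules. In particular $\fm$ has six summands $\fm^{\pm}_{\mu\nu}=\fm^\pm_{\nu\mu}$ $(\mu,\nu\in\{1,2\})$. They are spanned by the $e^\pm_{ij}$ which join two different blocks of types $\mu$ and $\nu$.

Any two coordinates of the same type are exchanged by an element of $\Gamma$. So the permutation module of each type is multiplicity free, with one constituent for each orbit of pairs. The two modules have only the constants in common. Hence the traceless diagonal matrices are multiplicity free too.

\medskip
2) The case $G=Sp(n)$.

Since $N\equiv3\pmod8$, the spin representation $\Delta$ embeds $Spin(N)$ in $Sp(d)$, where $d=2^{(N-3)/2}$. We take $n=pd$, $\fl=\mathfrak{sp}(d)^p$ and $\fk=\so(N)^p$. Let $\widetilde D\subset Spin(N)$ be the preimage of the group of signed dihedral permutation matrices in $SO(N)$, and let $\widetilde H\subset\widetilde D$ be the preimage of $H$. Let $\Gamma$ be generated by $\widetilde D^p$ and the permutations of the blocks.

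The even Clifford monomials form a basis of $\operatorname{End}(\Delta)$ and lie in $\widetilde H$. So $\widetilde H$ acts irreducibly on $\Delta$. Since $N$ is odd, it acts on these monomials by distinct characters, and the trivial character does not occur in $\mathfrak{sp}(d)$. Thus $\fl$ is multiplicity free. The part of $\fm$ which joins two given blocks has complexification $\Delta\otimes\Delta$, with one copy of $\widetilde H$ acting on each factor. These parts are irreducible, mutually non-equivalent and permuted transitively. So $\fm$ is irreducible and does not occur in $\fl$.

\medskip
In both cases Lemma \ref{ricci} applies, and the number of summands does not depend on $n$ once $n$ is large. The $\Gamma$-invariant metrics on $\fk$ are given by one circulant metric for each type of block, and we denote their coefficients collectively by $x$. We write $\alpha\in\fk$ to mean $\fw_\alpha\subset\fk$, and similarly for $\fp$, $\fl$ and $\fm$. We shall use three facts about the symbols.

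\begin{itemize}
\item[(a)] For $\alpha\in\fl$ we have $\sum_{\beta,\gamma\in\fl}[\alpha\beta\gamma]/d_\alpha=O(1)$, since this sum is given by the Killing form of $\fl$. All other non-zero symbols $[\alpha\beta\gamma]$ have $\beta,\gamma\in\fm$.
\item[(b)] For $\alpha\in\fm$ we have $\sum_{\beta\in\fl}\sum_\gamma[\alpha\beta\gamma]/d_\alpha\le c_G\dim\fl/d_\alpha=O(1)$, since $d_\alpha$ has order $n^2$.
\item[(c)] The algebra $\fk$ preserves $\fk$, $\fp$ and each summand of $\fm$. For $SU(n)$ we have $[\fp,\fm^\pm_{\mu\nu}]\subset\fm^\mp_{\mu\nu}$.
\end{itemize}

We normalize the Einstein equation as $R_\alpha=x_\alpha$. By \eqref{R} its solutions are the critical points of
\[
\Lambda=2S+\sum_\alpha d_\alpha\log x_\alpha .
\]
Put $\kappa=5/9$ for $SU(n)$ and $\kappa=1$ for $Sp(n)$. For $\alpha\notin\fk$ we substitute $x_\alpha=\frac12\kappa c_G\,y_\alpha$. The equations for these $\alpha$ become $\Phi^n(x,y)=0$, where
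\[
\Phi^n_\alpha(x,y)=\sum_{\beta,\gamma}\frac{[\alpha\beta\gamma]}{c_Gd_\alpha}\,T(x_\alpha;x_\beta,x_\gamma)-\kappa y_\alpha .
\]
The weights $[\alpha\beta\gamma]/(c_Gd_\alpha)$ add up to $1$.

It is enough to show that every sequence of values $n\to\infty$ as above has a subsequence along which the required metrics exist. So we may assume that these weights, the individual terms of the bounded sums in (a), and the ratio $q/p$ all converge.

For $Sp(n)$ let $y^0$ be the vector with all entries $1$. For $SU(n)$ let $y^0$ equal $1$ on the $\fm^+_{\mu\nu}$, and $3$ on the $\fm^-_{\mu\nu}$ and on $\fp$. The ratio $1:3$ is the limiting one for Jensen's metric \cite{Je} associated to $SO(n)\subset SU(n)$.

\begin{lemma}\label{limit}
The maps $\Phi^n$ converge to a map $\Phi$, with all derivatives, on compact sets of positive $(x,y)$. For every $x$ we have $\Phi(x,y^0)=0$, and $\partial_y\Phi(x,y^0)$ is invertible.
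\end{lemma}

\begin{proof}
Let $\alpha\in\fm$. By (c), a term with an index $\beta\in\fk$ involves only $T(x_\alpha;x_\beta,x_\alpha)=2-x_\beta/x_\alpha$, which is bounded. Since $T$ is homogeneous of degree zero, the terms with an index in $\fp$ are bounded too. By (b), all these terms disappear in the limit. For $Sp(n)$ this leaves $\Phi_{\fm}=1-y_{\fm}$.

For $SU(n)$, let $\pi_\tau$ be the limiting proportion of coordinates of type $\tau$. Each coordinate $l$ in a third block gives triples $e^{\pm}_{ij},e^{\pm}_{il},e^{\pm}_{jl}$ with an even number of minus signs and structure constants $\pm1$. Hence
\begin{align*}
\Phi^+_{\mu\nu}&=\tfrac12\sum_\tau\pi_\tau\bigl(T(y^+_{\mu\nu};y^+_{\mu\tau},y^+_{\nu\tau})+T(y^+_{\mu\nu};y^-_{\mu\tau},y^-_{\nu\tau})\bigr)-\tfrac59y^+_{\mu\nu},\\
\Phi^-_{\mu\nu}&=\tfrac12\sum_\tau\pi_\tau\bigl(T(y^-_{\mu\nu};y^+_{\mu\tau},y^-_{\nu\tau})+T(y^-_{\mu\nu};y^-_{\mu\tau},y^+_{\nu\tau})\bigr)-\tfrac59y^-_{\mu\nu}.
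\end{align*}
These vanish at $y^0$, because $T(1;1,1)=1$, $T(1;3,3)=1/9$ and $T(3;1,3)=5/3$. Define an operator $\Theta$ on symmetric $2\times2$ arrays by $(\Theta z)_{\mu\nu}=\sum_\tau\pi_\tau(z_{\mu\tau}+z_{\nu\tau})$. The derivative of $(\Phi^+,\Phi^-)$ with respect to $(y^+,y^-)$ at $y^0$ is
\[
\frac1{18}\begin{pmatrix}10-9\Theta&-\Theta/3\\ -3\Theta&26-17\Theta\end{pmatrix}.
\]
The operator $\Theta$ is the restriction of a sum of two commuting projections, so it is diagonalizable with eigenvalues $\theta\in\{0,1,2\}$. The corresponding values of $(10-9\theta)(26-17\theta)-\theta^2$ are $260$, $8$ and $60$. So this derivative is invertible.

Now let $\alpha\in\fp$. For $\beta\in\fk$ and $\gamma\in\fp$ we have
\[
T(x_\alpha;x_\beta,x_\gamma)=\frac{\kappa c_G}2\,\frac{y_\alpha^2-y_\gamma^2}{x_\beta y_\gamma}+2-\frac{x_\beta}{x_\gamma}.
\]
Together with (a) and (c) this gives
\[
\Phi_\alpha=\Psi_\alpha-\kappa y_\alpha+\sum_{\beta\in\fk,\,\gamma\in\fp}c_{\alpha\beta\gamma}\frac{y_\alpha^2-y_\gamma^2}{x_\beta y_\gamma},
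\qquad c_{\alpha\beta\gamma}\ge0 .
\]
Here $\Psi_\alpha=y_\alpha^2/y_\fm^2$ for $Sp(n)$, while for $SU(n)$ it is a convex combination of the functions $T(y_\alpha;y^+_{\mu\nu},y^-_{\mu\nu})$. Thus $\Phi_\alpha(x,y^0)=0$. The derivative of these components with respect to the variables of $\fp$ is
\[
z\longmapsto\Bigl(\kappa' z_\alpha+2\sum_{\beta,\gamma}\frac{c_{\alpha\beta\gamma}}{x_\beta}(z_\alpha-z_\gamma)\Bigr)_{\alpha\in\fp},
\]
with $\kappa'=1$ for $Sp(n)$ and $\kappa'=13/9$ for $SU(n)$. It is strictly diagonally dominant, hence invertible. The components $\Phi_\alpha$ with $\alpha\in\fm$ do not involve the variables of $\fp$. So $\partial_y\Phi(x,y^0)$ is block triangular with invertible diagonal blocks.
\end{proof}

Fix a compact box $\Omega$ of positive values of $x$, to be specified below. By Lemma \ref{limit} and the implicit function theorem, for large $n$ there are smooth maps $y^n$ on $\Omega$ with $\Phi^n(x,y^n(x))=0$, and $y^n\to y^0$ with all derivatives. Put $\Lambda^n(x)=\Lambda(x,y^n(x))$. Every critical point of $\Lambda^n$ gives an Einstein metric on $G$.

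Let $\alpha\in\fk$, and evaluate \eqref{R} at $(x,y^n(x))$. By (c), the terms with $\beta,\gamma\in\fm$ have $\beta=\gamma$ and $T=x_\alpha^2/x_\beta^2$, so their sum is $O(1/n)$. The terms with $\beta,\gamma\in\fp$ have bounded coefficients by (a), and they tend to zero because $y^0$ is constant on $\fp$. Hence $R_\alpha$ converges, with all derivatives, to the corresponding component for the metric $x$ on $\fk$.

We finish the argument for $SU(n)$. For $Sp(n)$ one omits the second type of block. Write $x=(x',x'')$, and let $\Lambda_k$ denote the function $\Lambda$ for circulant metrics on $SO(k)$. The dimensions of the summands of $\fk$ are $p$ or $q$ times those in a single block. So by \eqref{R} there are constants $C_n$ such that
\[
\frac1p\Lambda^n-C_n\longrightarrow\Lambda_N(x')+\varrho\,\Lambda_{N+1}(x''),\qquad\varrho=\lim q/p>0,
\]
with all derivatives on $\Omega$.

Let $D_k=\dim SO(k)$. For $\bar x\in K_k$ and $t>0$ we have
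\[
\Lambda_k(t\bar x)=2S(\bar x)/t+D_k\log t .
\]
As a function of $t$, this has a non-degenerate critical point at $t_k(\bar x)=2S(\bar x)/D_k$. The critical value is $D_k\log S(\bar x)$ plus a constant. We choose $\Omega$ so that its interior contains all pairs $(t_N(\bar x')\bar x',\,t_{N+1}(\bar x'')\bar x'')$ with $(\bar x',\bar x'')\in K=K_N\times K_{N+1}$.

By the implicit function theorem again, for large $n$ we can solve the two equations which say that $\Lambda^n$ is critical with respect to the scale factors. This leaves a sequence of smooth functions on $K$ whose interior critical points give Einstein metrics, and which converges uniformly to
\[
D_N\log S(\bar x')+\varrho\,D_{N+1}\log S(\bar x'')+\text{const}.
\]
By \eqref{K}, the maximum of this limit on $K$ is larger than its maximum on $\partial K$. Hence for large $n$ the functions attain their maxima in the interior of $K$. We obtain an Einstein metric $g$ on $G$ for which $x\in\Omega$, $y$ is close to $y^0$, and the restriction to each simple factor of $\fk$ lies in the interior of the cone \eqref{cone}.

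It remains to show that $\mathfrak i(g)=0$. Let $Z\in\mathfrak i(g)$. Then $\ad Z$ preserves the eigenspaces of $g$ with respect to $Q$. The eigenvalues on $\fk$ are bounded, while the others have order $n$. So $\ad Z$ preserves $\fk$, and it acts there as $\ad Z_0$ for some $Z_0\in\fk$. Proposition \ref{finite}(2), applied to each simple factor, gives $Z_0=0$. Thus $Z$ commutes with $\fk$, and by Schur's lemma it acts as a scalar on each block $\C^N$, $\C^{N+1}$ or $\Delta$.

For $Sp(n)$ this gives $Z=0$, since $\mathfrak{sp}(d)$ contains no non-zero scalar. For $SU(n)$, suppose that the scalars of two blocks differ, and let $i$ and $j$ lie in these blocks. Then $\ad Z$ maps $e^+_{ij}$ to a non-zero multiple of $e^-_{ij}$. This is impossible, because the ratio of the eigenvalues of $g$ on these two vectors is close to $3$. So $Z$ is a traceless scalar matrix, and $Z=0$. This establishes the following.

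\begin{proposition}\label{susp}
The group $SU(n)$ admits a left-invariant Einstein metric with finite isotropy for every sufficiently large $n$. So does $Sp(n)$ for every sufficiently large multiple $n$ of $2^{(N-3)/2}$.
\end{proposition}

Propositions \ref{so} and \ref{susp} together give Theorem \ref{main}.

\begin{thebibliography}{BCHL}

\bibitem[AMS]{AMS} A. Arvanitoyeorgos, K. Mori and Y. Sakane, \emph{Einstein metrics on compact Lie groups which are not naturally reductive}, Geom. Dedicata 160 (2012), 261--285; arXiv:0904.0104.

\bibitem[ASS]{ASS} A. Arvanitoyeorgos, Y. Sakane and M. Statha, \emph{New Einstein metrics on the Lie group $SO(n)$ which are not naturally reductive}, Geom. Imaging Comput. 2 (2015), 77--108.

\bibitem[BT]{BT} A. Baernstein II and B. A. Taylor, \emph{Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space}, Duke Math. J. 43 (1976), 245--268.

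\bibitem[BCHL]{BCHL} F. Belgun, V. Cort\'es, A. S. Haupt and D. Lindemann, \emph{Left-invariant Einstein metrics on $S^3\times S^3$}, J. Geom. Phys. 128 (2018), 128--139.

\bibitem[Bo]{Bo} C. B\"ohm, \emph{Homogeneous Einstein metrics and simplicial complexes}, J. Differential Geom. 67 (2004), 79--165.

\bibitem[BWZ]{BWZ} C. B\"ohm, M. Wang and W. Ziller, \emph{A variational approach for compact homogeneous Einstein manifolds}, Geom. Funct. Anal. 14 (2004), 681--733.

\bibitem[CCD]{CCD} H. Chen, Z. Chen and S. Deng, \emph{Non-naturally reductive Einstein metrics on $SO(n)$}, arXiv:1701.03806.

\bibitem[CL]{CL} Z. Chen and K. Liang, \emph{Non-naturally reductive Einstein metrics on the compact simple Lie group $F_4$}, Ann. Global Anal. Geom. 46 (2014), 103--115.

\bibitem[CS]{CS} I. Chrysikos and Y. Sakane, \emph{Non-naturally reductive Einstein metrics on exceptional Lie groups}, J. Geom. Phys. 116 (2017), 152--186.

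\bibitem[DZ]{DZ} J. E. D'Atri and W. Ziller, \emph{Naturally reductive metrics and Einstein metrics on compact Lie groups}, Mem. Amer. Math. Soc. 18 (1979), no. 215.

\bibitem[GQ]{GQ} S. Gu and W. Qi, \emph{A complete classification of left-invariant Einstein metrics on $S^3\times S^3$}, arXiv:2609.06425.

\bibitem[Ha]{Ha} R. S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986), 153--179.

\bibitem[Je]{Je} G. R. Jensen, \emph{Einstein metrics on principal fibre bundles}, J. Differential Geom. 8 (1973), 599--614.

\bibitem[Mo]{Mo} K. Mori, \emph{Left invariant Einstein metrics on $SU(n)$ that are not naturally reductive}, preprint, Osaka University, 1996.

\bibitem[Ni]{Ni} Yu. G. Nikonorov, \emph{On left-invariant Einstein Riemannian metrics that are not geodesic orbit}, arXiv:1612.02227.

\bibitem[NR]{NR} Yu. G. Nikonorov and E. D. Rodionov, \emph{Compact homogeneous Einstein 6-manifolds}, Differential Geom. Appl. 19 (2003), 369--378.

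\bibitem[OT]{OT} T. Ochiai and T. Takahashi, \emph{The group of isometries of a left invariant Riemannian metric on a Lie group}, Math. Ann. 223 (1976), 91--96.

\bibitem[Sch]{Sch} I. J. Schoenberg, \emph{Metric spaces and positive definite functions}, Trans. Amer. Math. Soc. 44 (1938), 522--536.

\bibitem[Sc]{Sc} R. Schul, \emph{Ahlfors-regular curves in metric spaces}, Ann. Acad. Sci. Fenn. Math. 32 (2007), 437--460.

\bibitem[WZ]{WZ} M. Wang and W. Ziller, \emph{Existence and non-existence of homogeneous Einstein metrics}, Invent. Math. 84 (1986), 177--194.

\end{thebibliography}

\end{document}
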